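\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Dend}{\operatorname{Dend}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{The dendriform module and periodic forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The cyclic group of order $n$ acts on the component of arity $n-1$
  of the dendriform operad. We give an elementary proof of Chapoton's
  formulas for the character and the characteristic polynomial of this
  action. They are read off from a short exact sequence, defined over
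  the integers, whose other two terms are permutation modules.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}

\begin{abstract}
  Le groupe cyclique d'ordre $n$ agit sur la composante d'arit\'e
  $n-1$ de l'op\'erade dendriforme. On donne une preuve
  \'el\'ementaire des formules de Chapoton pour le caract\`ere et le
  polyn\^ome caract\'eristique de cette action, au moyen d'une
  r\'esolution explicite par deux modules de permutation.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Planar binary trees index a basis of Loday's dendriform operad
\cite{loday}. Chapoton showed that this operad is anticyclic
\cite{anticyclic}, so that the span of the trees with $n$ leaves
carries an operator $\tau$ with $\tau^n=\Id$. This operator does not
permute the trees. Up to sign, it is the square of the Coxeter
transformation of the Tamari lattice \cite{coxeter}. The resulting
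periodicity was lifted to the derived category by Rognerud
\cite{rognerud}, whose theorem Kleinau has extended to Cambrian
lattices \cite{kleinau}.

Prompted by a conjecture of Ecalle, Chapoton determined the character
of this action and the characteristic polynomial of $\tau$ in
\cite{module}. His proof starts from the character of the induced
module over the symmetric group, obtained in \cite{anticyclic} from
Koszul duality and the Legendre transform of Getzler and Kapranov
\cite{gk}. It returns to the cyclic group through plethystic
identities and the injectivity of induction on rational characters.
The only other proof known to us goes through the characteristic
polynomial of the Coxeter transformation, computed in \cite{ternaire}
by Koszul duality and the Legendre transform for a ternary operad.

Here we prove the theorem of \cite{module} (Theorem~\ref{main} below)
from the definition of $\tau$ and the dimension of the operad alone.
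No Koszul duality, symmetric functions or generating series are
needed. We write the dendriform module as a quotient of a free module
over the cyclic group, with relations indexed by periodic forests of
binary trees. The relations hold because a sum telescopes, and they
are independent because a matrix is triangular. The group permutes
them, and the exponents in the denominator of Chapoton's formula count
orbits of forests. The proof also gives, over the integers, a
resolution of the shape proposed in \cite{module}.

Several ingredients are borrowed. The pairing of Section~1 is the
invariant form of \cite{anticyclic}. The basis of
Proposition~\ref{basis} is known from \cite{lodayronco,hnt}, and so is
the interpretation of the exponents by aperiodic cycles of trees from
\cite{oeis}. We prove what we use of them. To our knowledge, the exact
sequence is new.

\section{Background and notation}

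A \emph{tree} is a rooted planar binary tree. It is either a single
leaf $\bullet$, or the tree $S\vee T$ with left subtree $S$ and right
subtree $T$. There are $\tc_{n-1}$ trees with $n$ leaves, where
$\tc_n=\frac{1}{n+1}\binom{2n}{n}$. For $k\geq 2$, write
\begin{equation}
  [T_1,\dots,T_k]=T_1\vee(T_2\vee(\cdots(T_{k-1}\vee T_k)\cdots)).
\end{equation}

The non-symmetric operad $\Dend$ over $\QQ$ is generated by two binary
operations $\prec$ and $\succ$, with sum $*$, subject to
\begin{equation}
  \label{axioms}
  \begin{aligned}
    (x\prec y)\prec z&=x\prec(y*z),\\
    (x\succ y)\prec z&=x\succ(y\prec z),\\
    (x*y)\succ z&=x\succ(y\succ z).
  \end{aligned}
\end{equation}
The sum of these relations says that $*$ is associative. The dimension
of $\Dend(p)$ is $\tc_p$ \cite{loday}.

Let $A=\bigoplus_{p\geq1}\Dend(p)$, and write $|x|=p$ for
$x\in\Dend(p)$. An element $m$ of $\Dend(2)$ defines a product
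$m(x,y)=(m\circ_2 y)\circ_1 x$ on $A$. Under $\prec$ and $\succ$, the
space $A$ is generated by the unit $\un\in\Dend(1)$ of the operad.

The anticyclic structure (\cite[Th.~4.1]{anticyclic}, in the form
given in \cite{coxeter}) is the unique family of linear maps
$\tau:\Dend(p)\to\Dend(p)$ such that $\tau^{p+1}=\Id$,
\begin{equation}
  \label{generators}
  \tau(\un)=-\un,\qquad \tau({\prec})={\succ},\qquad
  \tau({\succ})=-{*},
\end{equation}
and
\begin{equation}
  \label{anti}
  \tau(a\circ_i b)=
  \begin{cases}
    \tau(a)\circ_{i+1}b &\text{if } i<|a|,\\
    -\tau(b)\circ_1\tau(a) &\text{if } i=|a|.
  \end{cases}
\end{equation}
For $n\geq2$, the generator $t$ of the cyclic group $C_n$ acts on
$\Dend(n-1)$ by $\tau$. Some references use $\tau^{-1}$ instead. This
changes nothing below, since a rational matrix of finite order is
conjugate to its inverse.

For $d$ dividing $n$, let $M_{n,d}=\QQ[t]/(t^d-1)$ be the permutation
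module of a $C_n$-orbit of size $d$, and let $\chi_{n,d}$ be its
character.

It is convenient to restate (\ref{generators}) and (\ref{anti}) in
terms of the pairing
\begin{equation}
  \langle x,y\rangle=-\tau(y)\circ_1 x\ \in\ \Dend(|x|+|y|-1).
\end{equation}
Note that $\langle x,\un\rangle=x$.

\begin{proposition}
  For homogeneous $x,y,z$ in $A$, one has
  \begin{align}
    \label{swap}
    \tau^{|y|}\langle x,y\rangle&=-\langle y,x\rangle,\\
    \label{inv1}
    \langle x,y\succ z\rangle&=\langle x*y,z\rangle,\\
    \label{inv2}
    \langle x,y*z\rangle&=\langle x\prec y,z\rangle.
  \end{align}
\end{proposition}

\begin{proof}
  Let $q=|y|$. Apply the first case of (\ref{anti}) $q-1$ times, then
  the second case once:
  \begin{equation*}
    \tau^q\langle x,y\rangle=-\tau\bigl(\tau^q(y)\circ_q x\bigr)
    =\tau(x)\circ_1\tau^{q+1}(y)=-\langle y,x\rangle.
  \end{equation*}
  For $m\in\Dend(2)$, the image of $m(y,z)=(m\circ_1y)\circ_{q+1}z$
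  under $\tau$ is $-\tau(z)\circ_1(\tau(m)\circ_2y)$. Hence
  $\langle x,m(y,z)\rangle=-\langle\tau(m)(x,y),z\rangle$. Since
  $\tau({\succ})=-{*}$ and $\tau({*})=-{\prec}$, this gives
  (\ref{inv1}) and (\ref{inv2}).
\end{proof}

\section{Periodic forests}

This section is purely combinatorial. Let $n\geq1$.

A \emph{labelled tree} is a pair $(T,s)$, where $T$ is a tree with $n$
leaves and $s\in\ZZ/n\ZZ$. Its leaves carry the labels $s+1,\dots,s+n$
modulo $n$, from left to right. It is \emph{standard} if $s=0$, that
is, if the leaf $0$ is the rightmost one. The group $C_n$ acts freely
on the set $R_n$ of labelled trees by $t(T,s)=(T,s+1)$, so that
\begin{equation}
  \label{free}
  \QQ R_n\simeq\tc_{n-1}M_{n,n}.
\end{equation}

A \emph{forest} is a partition of $\ZZ$ into finite intervals,
together with a tree on each interval, whose leaves are the elements
of that interval in order. Let $t$ act on forests by the translation
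$i\mapsto i+1$. The forests fixed by $t^n$ form a finite $C_n$-set
$F_n$.

A \emph{cut} of $f\in F_n$ is a class $s$ modulo $n$ such that $s$ and
$s+1$ lie in different trees. A forest with only one cut is the same
thing as a labelled tree. Thus, as $C_n$-sets,
\begin{equation}
  \label{split}
  F_n\simeq R_n\sqcup U_n,
\end{equation}
where $U_n$ is the set of forests with at least two cuts.

Let $f\in U_n$ have $k$ cuts. If $s$ is one of them, the leaves
$s+1,\dots,s+n$ are covered by $k$ consecutive trees $T_1,\dots,T_k$
of $f$. Put
\begin{equation}
  f_s=([T_1,\dots,T_k],s)
  \qquad\text{and}\qquad
  \partial f=\sum_{s\text{ cut of }f}f_s.
\end{equation}
This defines a morphism of $C_n$-modules
$\partial:\QQ U_n\to\QQ R_n$.

\begin{proposition}
  \label{triangular}
  The family $(\partial f)_{f\in U_n}$, together with the standard
  labelled trees, is a basis of $\QQ R_n$.
\end{proposition}

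\begin{proof}
  Define the weight of a leaf in a tree by following the path from the
  root to this leaf, counting $2$ for each step to the left and $1$
  for each step to the right. The weight of a labelled tree is the
  weight of its leaf $0$.

  Let $f\in U_n$ have $k$ cuts, and let $w$ be the weight of the leaf
  $0$ in its own tree of $f$. Passing from one cut to the next rotates
  the list $T_1,\dots,T_k$ by one place. So the index $j$ of the tree
  containing the label $0$ takes each value $1,\dots,k$ once. The
  weight of the corresponding term $f_s$ is
  \begin{equation*}
    w+j+1\quad\text{if }j<k,\qquad\qquad w+k-1\quad\text{if }j=k.
  \end{equation*}
  Hence $\partial f$ has a single term of largest weight, the one with
  $j=k-1$. Call it $\ell(f)$. It is not standard.

  Conversely, let $(T,s)$ be non-standard, so that the path to the
  leaf $0$ has a step to the left. There is exactly one way to write
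  $T=[T_1,\dots,T_k]$ with $k\geq 2$ and the leaf $0$ in $T_{k-1}$:
  the first step to the left must be step number $k-1$, and $k$
  determines the $T_i$. These trees and $s$ determine a unique
  $f\in U_n$ with $\ell(f)=(T,s)$.

  So $\ell$ is a bijection from $U_n$ to the set of non-standard
  labelled trees. When $R_n$ is ordered by weight, replacing each
  $\ell(f)$ by $\partial f$ is a unitriangular change of basis.
\end{proof}

As in \cite{module}, and with $\mu$ the M\"obius function, let
\begin{equation}
  \ta_n=\frac{1}{2n}\sum_{d|n}\mu(n/d)\binom{2d}{d}.
\end{equation}
This sequence begins $1,1,3,8,25,75,\dots$

\begin{proposition}
  \label{orbits}
  The forests of least period $d$ form $\ta_d$ orbits under
  translation. Consequently,
  \begin{equation}
    \QQ F_n\simeq\bigoplus_{d|n}\ta_dM_{n,d}.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\alpha_d$ be the number of these orbits; each has size $d$. A
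  forest belongs to $F_n$ exactly when its least period divides $n$.
  Proposition~\ref{triangular} gives $\#U_n=(n-1)\tc_{n-1}$. By
  (\ref{split}), for every $n\geq1$,
  \begin{equation}
    \label{count}
    \sum_{d|n}d\,\alpha_d=\#F_n=(2n-1)\tc_{n-1}=\frac12\binom{2n}{n}.
  \end{equation}
  M\"obius inversion gives $\alpha_n=\ta_n$.
\end{proof}

\section{Resolution of the dendriform module}

Let now $n\geq2$. Evaluate each tree in $A$ using the product $\succ$
only:
\begin{equation}
  e(\bullet)=\un,\qquad e(S\vee T)=e(S)\succ e(T).
\end{equation}
Then $|e(T)|$ is the number of leaves of $T$. Define a morphism of
$C_n$-modules $\pi:\QQ R_n\to\Dend(n-1)$ by
\begin{equation}
  \pi(S\vee T,s)=\tau^s\langle e(S),e(T)\rangle.
\end{equation}
Repeated use of (\ref{inv1}) gives
\begin{equation}
  \label{comb}
  \pi([T_1,\dots,T_k],s)
  =\tau^s\langle e(T_1)*\dots*e(T_{k-1}),\,e(T_k)\rangle.
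\end{equation}
We evaluate $\pi$ on the two parts of the basis of
Proposition~\ref{triangular}.

\begin{proposition}
  \label{basis}
  The map $\pi$ sends the standard labelled trees to a basis of
  $\Dend(n-1)$.
\end{proposition}

\begin{proof}
  There are $\tc_{n-1}$ of them, so it suffices to show that their
  images span. By (\ref{comb}),
  \begin{equation*}
    \pi([T_1,\dots,T_r,\bullet],0)=e(T_1)*\dots*e(T_r).
  \end{equation*}
  Let $B\subset A$ be the span of all such products, for $r\geq1$ and
  in all degrees. It contains $\un$ and is closed under $*$. If it is
  closed under $\succ$, then it is closed under
  ${\prec}={*}-{\succ}$, and $B=A$ as required.

  Let $b$ be a product with $r$ factors. We show by induction on $r$
  that $a\succ b\in B$ for all $a\in B$. For $r=1$, the last relation
  in (\ref{axioms}) gives
  \begin{equation*}
    (e(S_1)*\dots*e(S_m))\succ e(T)=e([S_1,\dots,S_m,T]).
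  \end{equation*}
  For $r>1$, write $b=x*b'$, where $x$ is the first factor. The last
  two relations in (\ref{axioms}) give
  \begin{equation*}
    a\succ(x*b')=(a\succ x)*b'+(a\prec x)\succ b'.
  \end{equation*}
  By the case $r=1$, both $a\succ x$ and $a\prec x=a*x-a\succ x$ lie
  in $B$. So the first term lies in $B$, and the second does by
  induction.
\end{proof}

\begin{proposition}
  \label{telescope}
  For every $f\in U_n$, one has $\pi(\partial f)=0$.
\end{proposition}

\begin{proof}
  After a translation, we may assume that $0$ is a cut. Let
  $T_1,\dots,T_k$ be the trees covering $1,\dots,n$, and put
  \begin{equation*}
    x_j=e(T_j),\qquad u_j=x_1*\dots*x_j,\qquad
    v_j=x_{j+1}*\dots*x_k.
  \end{equation*}
  The cuts of $f$ are the numbers $s_j=|u_j|$ for $1\leq j\leq k$. Let
  $g_j=\langle u_j,v_j\rangle$ for $1\leq j<k$. For $1<j<k$, one has
  \begin{align*}
    \pi(f_{s_j})
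    &=\tau^{s_j}\langle v_j*u_{j-1},\,x_j\rangle
    &&\text{by (\ref{comb})}\\
    &=\tau^{s_j}\langle v_j,\,u_{j-1}\succ x_j\rangle
    &&\text{by (\ref{inv1})}\\
    &=-\langle u_{j-1}\succ x_j,\,v_j\rangle
    &&\text{by (\ref{swap})}\\
    &=\langle u_{j-1}\prec x_j,\,v_j\rangle-\langle u_j,v_j\rangle\\
    &=g_{j-1}-g_j
    &&\text{by (\ref{inv2}).}
  \end{align*}
  The two remaining terms are
  \begin{equation*}
    \pi(f_{s_1})=\tau^{s_1}\langle v_1,x_1\rangle=-g_1
    \quad\text{and}\quad
    \pi(f_{s_k})=\tau^{n}\langle u_{k-1},x_k\rangle=g_{k-1}.
  \end{equation*}
  The sum of the $k$ terms telescopes to zero.
\end{proof}

For $k=3$, this is a form of Connes' cyclic cocycle identity, whose
relation to dendriform algebras is studied in \cite{bai}.

As an example, the set $U_3$ has two orbits. The forest of single
leaves gives the relation $(\Id+\tau+\tau^2)({*})=0$. The three
forests in which $\bullet$ and $\bullet\vee\bullet$ alternate give
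${*}+\tau({\succ})=0$ and its images under $\tau$ and $\tau^2$.

Chapoton's theorem (\cite{module}, Th.~3.4 in the arXiv version) now
follows.

\begin{theorem}
  \label{main}
  For every $n\geq2$, the sequence of $C_n$-modules
  \begin{equation}
    \label{exact}
    0\longrightarrow\QQ U_n\stackrel{\partial}{\longrightarrow}\QQ R_n
    \stackrel{\pi}{\longrightarrow}\Dend(n-1)\longrightarrow0
  \end{equation}
  is exact. The character of $\Dend(n-1)$ is therefore
  \begin{equation}
    \label{character}
    2\tc_{n-1}\chi_{n,n}-\sum_{d|n}\ta_d\chi_{n,d},
  \end{equation}
  and the characteristic polynomial of $\tau$ on $\Dend(n-1)$ is
  \begin{equation}
    \label{polynomial}
    \frac{(t^n-1)^{2\tc_{n-1}}}{\prod_{d|n}(t^d-1)^{\ta_d}}.
  \end{equation}
\end{theorem}

\begin{proof}
  By Proposition~\ref{triangular}, the map $\partial$ is injective and
  the standard labelled trees span a complement to its image. The map
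  $\pi$ vanishes on this image by Proposition~\ref{telescope}. It
  sends the complement isomorphically onto $\Dend(n-1)$ by
  Proposition~\ref{basis}. This proves exactness.

  With (\ref{split}), one gets the equality of virtual modules
  \begin{equation}
    \label{virtual}
    \Dend(n-1)=\QQ R_n-\QQ U_n=2\,\QQ R_n-\QQ F_n.
  \end{equation}
  Both formulas follow from (\ref{free}) and
  Proposition~\ref{orbits}, since the generator has characteristic
  polynomial $t^d-1$ on $M_{n,d}$.
\end{proof}

Formulas (\ref{character}) and (\ref{polynomial}) hold trivially for
$n=1$ as well, if $\Dend(0)$ is taken to be the line spanned by the
tree $\bullet$.

\bigskip

Remark: the proof of exactness uses no division. So (\ref{exact})
remains exact over $\ZZ$, with $\Dend(n-1)$ replaced by the lattice
$\Dend_\ZZ(n-1)$ spanned by the iterated products of $\un$. Adding the
identity map of $\ZZ R_n$ to $\partial$ as a direct summand gives an
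exact sequence
\begin{equation}
  0\longrightarrow\bigoplus_{d|n}\ta_dM^\ZZ_{n,d}
  \longrightarrow2\tc_{n-1}M^\ZZ_{n,n}
  \longrightarrow\Dend_\ZZ(n-1)\longrightarrow0,
\end{equation}
where $M^\ZZ_{n,d}=\ZZ[t]/(t^d-1)$. A resolution of this shape is
proposed in \cite{module}, with the suggestion that the second half of
the middle term should map through an involution. Here that half maps
to zero.

\bigskip

Remark: if $d=\gcd(k,n)<n$, then $t^k$ fixes no element of $R_n$, and
its fixed set in $F_n$ is $F_d$. By (\ref{virtual}) and (\ref{count}),
the trace of $\tau^k$ on $\Dend(n-1)$ is $-\frac12\binom{2d}{d}$.
Inducing to the symmetric group then recovers
\cite[Th.~6.2]{anticyclic}, the result from which the original proof
starts.

\end{document}
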